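\documentclass[10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{enumitem}
\setlist{nosep}
\setlist[enumerate,1]{label={\rm(}\emph{\alph*}{\rm)}}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{paragr}[theorem]{}
\numberwithin{equation}{theorem}

\newcommand\oo{$\omega$\nobreakdash}
\newcommand\ooCat{\omega\text{-}\mathcal{C}at}
\newcommand\Dn[1]{\mathrm{D}_{#1}}
\newcommand\bDn[1]{\partial\mathrm{D}_{#1}}
\newcommand\Z{\mathbb{Z}}
\newcommand\e{\varepsilon}
\newcommand\op{\mathrm{op}}
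\newcommand\join{\star}
\newcommand\comp{\ast}
\newcommand\atom[1]{\langle #1\rangle}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cO{\mathcal{O}}
\newcommand\cS{\mathcal{S}}
\newcommand\cM{\mathcal{M}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\supp{supp}

\title[Strong Steiner $\omega$-categories are flat]{Strong Steiner
$\omega$-categories are flat\\ for the Gray tensor product and the join}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ara and Lucas showed that the Gray tensor product and the join satisfy the
pushout-product axiom for the folk model category structure on strict
\oo-categories. We strengthen this theorem. For both products, the
pushout-product of a generating cofibration, or of any inclusion of strong
Steiner \oo-categories, with an \emph{arbitrary} weak equivalence is a weak
equivalence, and likewise for trivial fibrations. The proof rests on a
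description of the cells of $X\otimes Y$ for $X$ strong Steiner and $Y$
arbitrary. We also show that the word ``strong'' cannot be removed. In
particular, neither product preserves weak equivalences, even if one factor
is a fixed cofibrant object. This answers two questions of Ara and Lucas.
\end{abstract}

\maketitle

\section*{Introduction}

The homotopy theory of strict \oo-categories, called \oo-categories from now
on, is governed by the folk model category structure of Lafont, M\'etayer and
Worytkiewicz \cite{Folk}. Ara and Lucas proved that this structure is
monoidal for the Gray tensor product $\otimes$ and for the join $\join$
\cite[Theorems 5.6 and 7.14]{AL}. The difficult half of their theorem says
that, for a cofibration $i:X'\to X$ and a trivial cofibration $f:Y\to Z$, the
pushout-product
\[
  i\otimes' f : X\otimes Y\amalg_{X'\otimes Y}X'\otimes Z\to X\otimes Z
\]
and its analogue $i\join' f$ are weak equivalences. Their proof uses the fact
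that $f$ is a deformation retract. It gives no information on a general weak
equivalence, such as a polygraphic resolution, which need not have a homotopy
inverse. In their introduction, they ask whether $\otimes$ and $\join$
preserve all weak equivalences.

\medskip

Our main result removes every cofibrancy assumption on $f$, $Y$ and $Z$, for
a class of \oo-functors $i$ containing the generating cofibrations. We write
$\nu K$ for the \oo-category associated by Steiner \cite{Steiner} to an
augmented directed complex $K$.

\begin{thmA}
Let $K$ be a strong Steiner complex, let $K'$ be a subcomplex spanned by part
of its basis and let $i:\nu K'\to\nu K$ be the inclusion. If $f$ is a folk
weak equivalence \textup(resp.\ a folk trivial fibration\textup) between
arbitrary \oo-categories, then so are
\[
  i\otimes' f,\qquad i\join' f,\qquad f\otimes' i^\op,\qquad f\join' i^\op.
\]
\end{thmA}

Taking for $i$ the inclusions $\bDn n\to\Dn n$ and for $f$ a trivial
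cofibration, one recovers the theorem of Ara and Lucas, without any
computation on reversible cells. Taking $K'=0$, one gets that $X=\nu K$ is
\emph{flat} for both products, meaning that $X\otimes{-}$ and $X\join{-}$
preserve weak equivalences. Thus $X\otimes Y$ and $X\join Y$ compute the
derived products for every $Y$. Globular sums, cubes and orientals are flat
on both sides.

One might hope to pass from there to all cofibrant objects by attaching
cells. Our second result shows that this is impossible, and answers the two
questions of Ara and Lucas in the negative.

\begin{thmB}
The free \oo-category on one object and one $2$-cell is not flat for the Gray
tensor product. Moreover, for each of the two products, there exists a finite
Steiner complex $K$ such that $\nu K$ is not flat.
\end{thmB}

The proof of Theorem A yields further results:
\begin{itemize}
  \item To each $n$-cell $x$ of $X=\nu K$ we attach an explicit finite
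  Steiner complex $P_x$ such that, for every \oo-category $Y$, the $n$-cells
  of $X\otimes Y$ above $x$ are the \oo-functors $\nu P_x\to Y$.
  \item The functors $X\otimes{-}$ and $X\join{-}$ preserve connected limits.
  \item Free \oo-categories on globular sets are flat for $\otimes$. Hence
  the first example of Theorem B has the least possible dimension among
  cofibrant objects.
\end{itemize}

Apart from \cite{AL}, the closest earlier work we know of is due to Loubaton.
He proved that the Gray tensor product of \emph{weak} \oo-categories with a
globular sum preserves strict objects \cite[Section 1.4]{LouEff}, after
treating cylinders and cones in \cite[Section 4.3.3]{LouTh}. This concerns
another homotopy theory and is not used here, but it is close in spirit to
the flatness of globular sums and might give a second route to that special
case. Cylinders on globular sums were also described by Lessard
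\cite{Lessard}. Our description of cells is a familial representation in the
sense of Carboni and Johnstone \cite{CJ} (see also \cite{Weber}), and our
main tool is Steiner's theory.

We do not characterize the flat objects. Nor do we know whether
${-}\otimes\nu K$ preserves weak equivalences when $K$ is a strong Steiner
complex but $K^\op$ is not.

\medskip

The first section collects what we need on Steiner complexes. The complexes
$P_x$ are built in the second section and used in the third to describe the
cells of tensor products. Theorem A is proved in the fourth section for the
tensor product and in the fifth for the join. The last section contains the
proof of Theorem B.

\section{Preliminaries on Steiner complexes}

We will need Steiner's theory for loop-free complexes that are not strongly
loop-free, and even for complexes not yet known to be unital.

\begin{paragr}\label{p:folk}
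Our conventions are those of \cite{AL}. We write $\Dn n$ for the $n$-disk,
$i_n:\bDn n\to\Dn n$ for the inclusion of its boundary and $\Delta_n$ for the
category $0\to\cdots\to n$. In $x\comp_j y$, the cell $y$ comes first. The
dual $X^\op$ (resp.\ $X^\circ$) is obtained by reversing the cells of odd
dimension (resp.\ of all dimensions).

The folk model category structure \cite{Folk} is cofibrantly generated, with
the $i_n$ as generating cofibrations, and all its objects are fibrant. We
will use only one explicit property of its weak equivalences, which is
immediate from their definition: if two parallel cells $u_1$ and $u_2$ have
the same image under a weak equivalence, then there exists a cell
$u_1\to u_2$.
\end{paragr}

\begin{paragr}\label{p:complex}
By a \emph{complex} we mean an augmented directed complex with basis, that
is, a chain complex $K$ of free abelian groups in nonnegative degrees, with a
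graded basis and an augmentation $e:K_0\to\Z$. We extend $e$ by zero in
positive degrees. We write $(c:k)$ for the coefficient of a basis element $k$
in a chain $c$, and $\supp c$ for the set of $k$ such that $(c:k)\neq0$. A
chain is \emph{positive} if its coefficients are nonnegative. We write
$dc=d^+c-d^-c$, where $d^+c$ and $d^-c$ are positive with disjoint supports.
Morphisms are chain maps preserving augmentations and positive chains. A
\emph{subcomplex} is always assumed to be spanned by a subset of the basis.

An $n$-cell of $\nu K$ is a table of positive chains $x_i^\pm\in K_i$, for
$0\le i\le n$, such that
\[
  x_n^-=x_n^+,\qquad dx_{i+1}^\pm=x_i^+-x_i^-,\qquad e(x_0^\pm)=1.
\]
For a basis element $k$ of degree $|k|=n$, set $k_n^\pm=k$, then
$k_i^\e=d^\e k_{i+1}^\e$ for $i<n$, and $k_i^\pm=0$ for $i>n$. This is the
only table of positive chains with top entry $k$ that satisfies the boundary
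relations above and whose two entries have disjoint supports in each degree
$i<n$. We put
\[ m(k)=e(k_0^-)=e(k_0^+). \]
The complex is \emph{unital} if $m(k)=1$ for all $k$. The table of $k$ is
then a cell $\atom k$, called an \emph{atom}.
\end{paragr}

\begin{paragr}\label{p:loopfree}
For basis elements $k,l$ of degree $>i$, write $k\to_i l$ if $\supp k_i^+$
meets $\supp l_i^-$. A complex is \emph{loop-free} if none of the relations
$\to_i$ has a directed cycle. It is \emph{strongly loop-free} if its basis
has a partial order such that $l\prec k\prec l'$ whenever $l\in\supp d^-k$
and $l'\in\supp d^+k$. A \emph{Steiner complex} is a unital loop-free
complex, and a \emph{strong Steiner complex} is a unital strongly loop-free
one. We record three observations.
\begin{enumerate}
  \item In a strongly loop-free complex, for $i<|k|$, the elements of
  $\supp k_i^-$ are $\prec k$ and those of $\supp k_i^+$ are $\succ k$. Such
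  a complex is therefore loop-free.
  \item Changing the sign of $d:K_{i+1}\to K_i$ exchanges $k_i^-$ and
  $k_i^+$ and does not affect the other entries. It thus preserves unitality
  and loop-freeness. This applies to $K^\op$, whose differential in degree
  $n$ is $(-1)^nd$, and to $K^\circ$, whose differential is $-d$. The second
  duality also preserves strong loop-freeness.
  \item Suppose that $K$ is loop-free and that $d^-k\ne0$ for all $k$ of
  positive degree, as is the case in a Steiner complex. Then $d^-c\neq0$ for
  every nonzero positive chain $c$ of degree $i+1\ge1$. Indeed, if $k$ is
  minimal for $\to_i$ in $\supp c$, then nothing cancels $d^-k$ in $dc$.
\end{enumerate}
\end{paragr}

\begin{theorem}[Steiner]\label{thm:Steiner}
The functor $\nu$ is fully faithful on Steiner complexes. For such a complex
$K$, the \oo-category $\nu K$ is freely generated, in the sense of
polygraphs, by its atoms.
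\end{theorem}

\begin{proof}
See \cite[Theorems 5.6 and 6.1]{Steiner}.
\end{proof}

The following consequence is a variant of results of \cite[Chapter 3]{AM}.

\begin{lemma}\label{lem:glue}
Let $L$ and $M$ be Steiner complexes with subcomplexes $L'$ and $M'$.
\begin{enumerate}
  \item The \oo-category $\nu L$ is obtained from $\nu L'$ by freely
  attaching the remaining atoms, in order of increasing dimension.
  \item Let $g:L\to M$ be a morphism with $g(L')\subset M'$. If $\nu g$ maps
  the atoms outside $L'$ bijectively onto the atoms outside $M'$, then
  $\nu M\simeq\nu L\amalg_{\nu L'}\nu M'$.
\end{enumerate}
In particular, $\nu(M'+M'')\simeq\nu M'\amalg_{\nu(M'\cap M'')}\nu M''$ for
any two subcomplexes of $M$.
\end{lemma}

\begin{proof}
Let $L^{(n)}$ be spanned by $L'$ and the basis elements of degree $\le n$. By
Theorem~\ref{thm:Steiner}, an \oo-functor out of $\nu L^{(n)}$ is a family of
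cells indexed by the atoms and compatible with their sources and targets. All
these sources and targets lie in $\nu L^{(n-1)}$. So $\nu L^{(n)}$ is
obtained from $\nu L^{(n-1)}$ by attaching the $n$-dimensional atoms outside
$L'$, which gives (\emph a). In (\emph b), the attaching maps for $M$ are the
composites of those for $L$ with $\nu g$, and we conclude by pasting
pushouts.
\end{proof}

\begin{paragr}\label{p:products}
The tensor product $K\otimes L$ of two complexes has as basis the
$k\otimes l$, with $d(k\otimes l)=dk\otimes l+(-1)^{|k|}k\otimes dl$ and
$e(k\otimes l)=e(k)e(l)$. Its unit is denoted by $\Z$. One has (see
\cite[Example 3.10]{Steiner})
\begin{equation}\label{eq:atom}
  (k\otimes l)_i^\e=\sum_{j=0}^i k_j^\e\otimes l_{i-j}^{(-1)^j\e}.
\end{equation}
This holds for all complexes, as the right-hand side has the characteristic
properties given in paragraph~\ref{p:complex}. In particular,
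$m(k\otimes l)=m(k)m(l)$.

The join $K\join L$ has as basis the $k\join\varnothing$, the
$\varnothing\join l$ and the $k\join l$, where $|\varnothing|=-1$ and
$|k\join l|=|k|+|l|+1$. Its differential is
$d(k\join l)=dk\join l+(-1)^{|k|+1}k\join dl$, where in this formula
$dk=e(k)\varnothing$ in degree $0$ and $d\varnothing=0$. It contains $K$ and
$L$ as subcomplexes.

We will use the following facts on the corresponding products of
\oo-categories, for which we refer to \cite[Chapter 6 and Appendix A]{AM} or
to \cite[Sections 1, 2 and 7]{AL}. Strong Steiner complexes are stable under
both products, and the restriction of $\nu$ to them is monoidal for both. In
each variable, $\otimes$ preserves colimits and $\join$ preserves connected
colimits. Every \oo-category is canonically a connected colimit of
\oo-categories $\nu K$ with $K$ a strong Steiner complex. There are natural
isomorphisms $(X\otimes Y)^\op\simeq Y^\op\otimes X^\op$ and
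$(X\join Y)^\op\simeq Y^\op\join X^\op$.
\end{paragr}

Loop-freeness is not stable under tensor product in general (see
\cite[Example 6.14]{HK}). It is enough, however, that the first factor be
strongly loop-free.

\begin{proposition}\label{prop:tens}
Let $K$ be a strong Steiner complex and $L$ a loop-free complex. Then
$K\otimes L$ is loop-free. If $L$ is a Steiner complex, then so is
$K\otimes L$, and there is a natural isomorphism
$\nu K\otimes\nu L\simeq\nu(K\otimes L)$.
\end{proposition}

\begin{proof}
Suppose that $k\otimes l\to_i k'\otimes l'$, and let $p\otimes q$ belong to
both of the relevant supports. By \eqref{eq:atom} and
\ref{p:loopfree}(\emph a), we have $k\preceq p\preceq k'$. Along a cycle, the
first factor is therefore a constant $k$, and $p=k$ at each step. Then
\eqref{eq:atom} shows that the second factors form a cycle for $\to_{i-|k|}$,
run backwards if $|k|$ is odd. This is impossible, so $K\otimes L$ is
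loop-free.

Suppose that $L$ is a Steiner complex. Then $K\otimes L$ is unital since $m$
is multiplicative. The \oo-category $\nu K\otimes\nu L$ is the colimit of the
$\nu(K\otimes M)$ over the morphisms $M\to L$ with $M$ a strong Steiner
complex. This gives a natural comparison \oo-functor to $\nu(K\otimes L)$,
invertible when $L$ is strong. It suffices to prove by induction that it is
invertible for the skeleta $L_{\le n}$. The $n$-dimensional atoms of $L$
define a morphism $D\to L_{\le n}$, where $D$ is the complex of a disjoint
union of $n$-disks, which sends the boundary $\partial D$ to $L_{\le n-1}$.
By \eqref{eq:atom}, Lemma~\ref{lem:glue}(\emph b) applies to
$K\otimes D\to K\otimes L_{\le n}$ and gives
\[
  \nu(K\otimes L_{\le n})\simeq
  \nu(K\otimes D)\amalg_{\nu(K\otimes\partial D)}\nu(K\otimes L_{\le n-1}).
\]
As $\nu K\otimes\nu L_{\le n}$ has the same decomposition, and as $D$ and
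$\partial D$ are strong Steiner complexes, the result follows.
\end{proof}

We finish with two lemmas that will serve to prove unitality. The first one
adapts the argument by which Steiner decomposes cells in
\cite[Section 5]{Steiner}.

\begin{lemma}\label{lem:mult}
Let $L$ be a loop-free complex whose augmentation is nonnegative on the
basis. If $y$ is an $n$-cell of $\nu L$ and $p\in\supp y_n^\pm$, then
$m(p)\le1$.
\end{lemma}

\begin{proof}
We construct, by descending induction on $i$, a positive $i$-chain $w_i$ such
that $p_i^-+w_i-y_i^-$ is a boundary. For $i=0$, this will give
$m(p)+e(w_0)=1$, hence the lemma. We start with $w_n=y_n^--p$.

Given $w_{i+1}$, list $p$ and the basis elements of $w_{i+1}$, with their
multiplicities, as $b_1,\dots,b_t$, in such a way that $b_j\to_i b_{j'}$
implies $j<j'$. Set
\[ c_j=y_i^-+\sum_{h\le j}\big((b_h)_i^+-(b_h)_i^-\big). \]
We have $c_0=y_i^-$ and $c_t=y_i^-+d(p_{i+1}^-+w_{i+1})=y_i^+$. By the choice
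of the order, the coefficient of a given basis element in $c_j$ never
increases after having decreased. It is nonnegative for $j=0$ and for $j=t$,
so all the $c_j$ are positive. Choose $j$ with $b_j=p$. Then
$c_j-c_{j-1}=p_i^+-p_i^-$, and the chains $p_i^\pm$ have disjoint supports.
So $w_i=c_{j-1}-p_i^-$ is positive, and it has the required property.
\end{proof}

\begin{paragr}\label{p:support}
The \emph{support} $S(x)$ of an $n$-cell $x$ of $\nu K$ is the basis of the
smallest subcomplex containing the entries of $x$. It is finite, its elements
have degree at most $n$, and those of degree $n$ form $\supp x_n^\pm$. The
support of a composite is the union of the supports of its factors.
\end{paragr}

\begin{lemma}\label{lem:support}
Let $K$ be a strong Steiner complex, $x$ an $n$-cell of $\nu K$, $k$ an
element of $S(x)$ of degree $j$, and $\e=\pm$. Then $k\in\supp x_j^\e$, or
$k\in\supp d^{-\e}l$ for some $l\in S(x)$.
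\end{lemma}

\begin{proof}
Replacing $K$ by $K^\circ$ if needed, we may assume $\e=+$. We argue by
descending induction on $j$, the case $j=n$ being clear. Let $j<n$ and
suppose that the second alternative fails. The linear form $\chi(c)=(dc:k)$
on $K_{j+1}$ is then nonnegative on $S(x)$. It vanishes on boundaries, and
\[ (x_j^+:k)=(x_j^-:k)+\chi(x_{j+1}^+). \]
We are done if $k$ lies in $\supp x_j^-$ or in $\supp x_j^+$. Otherwise, by
definition of $S(x)$, some $l\in S(x)$ satisfies $\chi(l)>0$. Choose such an
$l$ maximal for $\prec$. If we had $l\in\supp d^-l'$ with $l'\in S(x)$, then
$\chi(d^+l')=\chi(d^-l')>0$ would contradict maximality. By induction,
$l\in\supp x_{j+1}^+$. Hence $\chi(x_{j+1}^+)>0$ and $k\in\supp x_j^+$.
\end{proof}

\section{Transverse complexes}

Throughout this section, $K$ is a strong Steiner complex. We construct the
universal way of lifting a cell of $\nu K$ to a cell of $\nu(K\otimes L)$,
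where $L$ ranges over Steiner complexes.

\begin{paragr}\label{p:theta}
Let $\Theta$ be the full subcategory of $\ooCat$ on the globular sums
$\Dn{n_1}\amalg_{\Dn{m_1}}\cdots\amalg_{\Dn{m_{t-1}}}\Dn{n_t}$. The nerve
functor from $\ooCat$ to presheaves on $\Theta$ is fully faithful. Its
essential image consists of the presheaves satisfying the \emph{Segal
condition}, that is, sending these iterated pushouts to iterated pullbacks
\cite[Theorem 1.12]{Berger}.

A globular sum $\theta$ is free on a finite globular set. We have
$\theta=\nu A$, where $A$ has as basis the elements $a$ of this globular set
and $da=ta-sa$. The complex $A$ is a strong Steiner complex
\cite[Chapter 4]{AM}. So is $A^\op$, since $\theta^\op$ is again a globular
sum.
\end{paragr}

\begin{paragr}\label{p:P}
Let $x:\theta\to\nu K$ be an \oo-functor, seen as a morphism $x:A\to K$. For
$a$ in the basis of $A$, let $S(a)$ be the support of the image of the cell
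$\atom a$. The \emph{transverse complex} $P_x$ has as basis the symbols
\[ [k|a],\qquad k\in S(a),\qquad\text{of degree } |a|-|k|. \]
We agree that $[k|a]=0$ if $k\notin S(a)$, and we set
\begin{equation}\label{eq:dP}
  d[k|a]=(-1)^{|k|}\Big([k|ta]-[k|sa]-\sum_l(dl:k)\,[l|a]\Big),
  \qquad e[k|a]=(x(a):k).
\end{equation}

Let us check that this is a complex. We may assume that $K$ is finite. On the
free abelian group on \emph{all} pairs $(k,a)$, the formula defines, up to
signs, the tensor product of $A$ with the linear dual of $K$, and one has
$d^2=0$. The pairs with $k\notin S(a)$ span a subgroup stable under $d$,
because $S(a)$ spans a subcomplex and contains $S(sa)$ and $S(ta)$. The
quotient is $P_x$. Finally, $ed[k|a]=\pm(x(da)-dx(a):k)=0$ in degree $1$.
Note that $e>0$ on the basis elements of degree $0$, by
paragraph~\ref{p:support}.

Formulas \eqref{eq:dP} say exactly that
\[
  \eta_x:A\to K\otimes P_x,\qquad \eta_x(a)=\sum_{k\in S(a)}k\otimes[k|a],
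\]
is a morphism of complexes such that $(K\otimes e)\eta_x=x$. Here the
augmentation is seen as a morphism $e:P_x\to\Z$.
\end{paragr}

\begin{example}
If $x$ is the identity of $\Dn1$, then $\nu P_x=\Delta_2$. This reflects the
fact that an arrow of $\Dn1\otimes Y$ above $0\to1$ consists of an arrow of
$\{0\}\otimes Y$, a passage from $0$ to $1$ at some object of $Y$, and an
arrow of $\{1\}\otimes Y$.
\end{example}

\begin{proposition}\label{prop:P_Steiner}
The complex $P_x$ is a finite Steiner complex.
\end{proposition}

\begin{proof}
We first prove loop-freeness. The differential of $P_x^\op$ is given by
\eqref{eq:dP} with $(-1)^{|a|}$ in place of $(-1)^{|k|}$. Choose orders
witnessing that $A^\op$ and $K$ are strongly loop-free. Declare that
$[k|a]\prec[l|b]$ in each of the following cases:
\begin{itemize}
  \item $a\prec b$;
  \item $a=b$ has even degree and $k\prec l$;
  \item $a=b$ has odd degree and $l\prec k$.
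\end{itemize}
In the boundary of $[k|a]$ in $P_x^\op$, the terms $[k|sa]$ and $[k|ta]$ have
the same signs as $sa$ and $ta$ in the boundary of $a$ in $A^\op$. A term
$[l|a]$ has the sign $(-1)^{|a|}$ if $k\prec l$, and the opposite sign if
$l\prec k$. So $P_x^\op$ is strongly loop-free, and $P_x$ is loop-free by
paragraph~\ref{p:loopfree}.

Let $p=[k|a]$ be a basis element. By Proposition~\ref{prop:tens}, the complex
$K\otimes P_x$ is loop-free. The element $k\otimes p$ occurs in the top entry
of the cell $\nu(\eta_x)\atom a$. Lemma~\ref{lem:mult} thus gives
$m(p)=m(k\otimes p)\le1$.

Suppose that $p$ has positive degree, and apply Lemma~\ref{lem:support} to
the image of $\atom a$ under $x$. For $\e=+$, we get that $k\in S(ta)$ or
that $(dl:k)<0$ for some $l\in S(a)$. For $\e=-$, we get that $k\in S(sa)$ or
that $(dl:k)>0$ for some $l\in S(a)$. The nonzero terms of \eqref{eq:dP}
involve distinct basis elements, so $d^-p$ and $d^+p$ are both nonzero. By
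\ref{p:loopfree}(\emph c), it follows that $p_0^-\neq0$ for every basis
element $p$. As $e>0$ on the basis in degree $0$, we conclude that
$m(p)\ge1$.
\end{proof}

\begin{proposition}\label{prop:P_univ}
Let $L$ be a Steiner complex. Then $u\mapsto(K\otimes u)\eta_x$ is a
bijection from the morphisms $P_x\to L$ to the morphisms $y:A\to K\otimes L$
such that $(K\otimes e)y=x$.
\end{proposition}

\begin{proof}
Write $y(a)=\sum_kk\otimes y(k,a)$, with $y(k,a)$ of degree $|a|-|k|$. The
conditions on $y$ mean that the chains $y(k,a)$ are positive and satisfy the
relations \eqref{eq:dP}, for all pairs $(k,a)$. It thus suffices to show that
they force $y(k,a)=0$ when $k\notin S(a)$. We use induction on the degree. In
degree $0$, the positive chain $y(k,a)$ has augmentation $(x(a):k)=0$, so it
vanishes. In higher degree, its boundary only involves pairs $(l,b)$ with
$l\notin S(b)$. It is therefore a positive cycle, and it vanishes by
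\ref{p:loopfree}(\emph c).
\end{proof}

\section{The cells of a tensor product}

We now extend the universal property of $P_x$ from Steiner complexes to all
\oo-categories. To cover pushout-products and joins at the same time, we work
with filtrations.

\begin{paragr}\label{p:F}
Fix a strong Steiner complex $K$ and subcomplexes
$K=K^0\supset K^1\supset\cdots\supset K^r$. Set $X^s=\nu K^s$ and $X=X^0$.
The \emph{level} $\ell(k)$ of a basis element $k$ is the largest $s$ such
that $k\in K^s$. A \emph{tower} is a diagram $Y=(Y_0\to\cdots\to Y_r)$ of
\oo-categories. We set
\[
  F(Y)=(X^0\otimes Y_0)\amalg_{X^1\otimes Y_0}(X^1\otimes Y_1)
  \amalg_{X^2\otimes Y_1}\cdots\amalg_{X^r\otimes Y_{r-1}}(X^r\otimes Y_r).
\]
The functor $F$ preserves colimits. It sends the terminal tower to $X$, so
that there is a natural projection $F(Y)\to X$. For $r=0$, we simply have
$F(Y)=X\otimes Y$.
\end{paragr}

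\begin{paragr}\label{p:filtered}
A \emph{filtered complex} is a finite Steiner complex $L$ with subcomplexes
$L_0\subset\cdots\subset L_r=L$. It defines a tower $\nu L_\bullet$, and this
construction is fully faithful by Theorem~\ref{thm:Steiner}. Let
$K\boxtimes L=\sum_sK^s\otimes L_s$. This is the subcomplex of $K\otimes L$
spanned by the $k\otimes l$ with $l\in L_{\ell(k)}$. The intersection of
$K^s\otimes L_s$ with $\sum_{t<s}K^t\otimes L_t$ is $K^s\otimes L_{s-1}$.
Hence Proposition~\ref{prop:tens} and Lemma~\ref{lem:glue} give a natural
isomorphism
\[ F(\nu L_\bullet)\simeq\nu(K\boxtimes L). \]

For $x:\theta\to X$, let $P_{x,s}$ be spanned by the $[k|a]$ with
$\ell(k)\le s$. This is a subcomplex of $P_x$, since $(dl:k)\ne0$ implies
$\ell(l)\le\ell(k)$. By Proposition~\ref{prop:P_Steiner}, we get a filtered
complex. A morphism $u:P_x\to L$ respects the filtrations if and only if
$(K\otimes u)\eta_x$ lands in $K\boxtimes L$. In particular, $\eta_x$ defines
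an \oo-functor $\eta_x:\theta\to F(\nu P_{x,\bullet})$ above $x$.
\end{paragr}

\begin{theorem}\label{thm:cells}
For every tower $Y$ and every globular sum $\theta$, the map
\[
  \coprod_{x:\theta\to X}\Hom(\nu P_{x,\bullet},Y)\to\Hom(\theta,F(Y)),
  \qquad (x,u)\mapsto F(u)\eta_x,
\]
is a bijection.
\end{theorem}

\begin{proof}
Denote the left-hand side by $T(Y)(\theta)$ and the map by $\varphi_Y$. Let
$\cS$ be the full subcategory of towers coming from filtered complexes. By
Proposition~\ref{prop:P_univ} and the previous paragraph, $\varphi_S$ is
bijective for $S$ in $\cS$.

Consequently, for $g:\theta'\to\theta$, there is a unique filtered morphism
$P_{xg}\to P_x$ carrying $\eta_{xg}$ to $\eta_xg$. These morphisms make
$T(Y)$ a presheaf on $\Theta$ and $\varphi_Y$ a morphism of presheaves,
naturally in $Y$. If $g$ comes from an inclusion of globular sets, then
$P_{xg}$ is the subcomplex of $P_x$ spanned by the $[k|a]$ with $a$ in
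$\theta'$. So a decomposition $\theta=\theta'\amalg_{\Dn m}\Dn n$ of a
globular sum exhibits $P_x$ as the sum of the transverse complexes of
$x|\theta'$ and $x|\Dn n$, whose intersection is that of $x|\Dn m$. The same
holds at each stage of the filtration. By Lemma~\ref{lem:glue}, the presheaf
$T(Y)$ satisfies the Segal condition. We may thus regard $T(Y)$ as an
\oo-category and $\varphi_Y:T(Y)\to F(Y)$ as an \oo-functor.

The category $\cS$ contains the towers
$(\varnothing\to\cdots\to\varnothing\to\theta=\cdots=\theta)$. These form a
dense subcategory of the category of towers because $\Theta$ is dense in
$\ooCat$, so $\cS$ is dense as well. As $F$ preserves colimits, $F(Y)$ is the
colimit of the $F(S)$ over all $u:S\to Y$ with $S$ in $\cS$. There is
therefore a unique \oo-functor $\psi:F(Y)\to T(Y)$ such that
$\psi F(u)=T(u)\varphi_S^{-1}$ for all such $u$. By naturality of $\varphi$,
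\[
  \varphi_Y\psi F(u)=F(u)\qquad\text{and}\qquad\psi\varphi_YT(u)=T(u).
\]
The first equality gives $\varphi_Y\psi=1$. Every element $(x,u)$ of
$T(Y)(\theta)$ is the image of $(x,1)$ under $T(u)$, so the second one gives
$\psi\varphi_Y=1$.
\end{proof}

\begin{corollary}\label{coro:limits}
The functor $F$ preserves connected limits. In particular, so does
$X\otimes{-}$.
\end{corollary}

\begin{proof}
Coproducts commute with connected limits in the category of sets.
\end{proof}

\section{Compatibility of the tensor product with weak equivalences}

The description of cells turns a lifting problem in a tensor product into a
lifting problem in its second factor. This is all that is needed for the
first half of Theorem A.

\begin{proposition}\label{prop:F_we}
The functor $F$ of paragraph~\ref{p:F} sends levelwise trivial fibrations to
trivial fibrations, and levelwise weak equivalences to weak equivalences.
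\end{proposition}

\begin{proof}
For $x:\Dn n\to X$, let $\partial P_x$ be the subcomplex of $P_x$ spanned by
the $[k|a]$ with $|a|<n$. We claim that the \oo-functors $\bDn n\to F(Y)$
above $xi_n$ correspond naturally to the morphisms
$\nu\partial P_{x,\bullet}\to Y$. This is clear for $n=0$. For $n>0$, we have
$\bDn n=\Dn{n-1}\amalg_{\bDn{n-1}}\Dn{n-1}$, while $\partial P_x$ is the sum
of $P_{sx}$ and $P_{tx}$, whose intersection is $\partial P_{sx}$. The claim
follows by induction from Theorem~\ref{thm:cells} and Lemma~\ref{lem:glue}.

Let $f:Y\to Z$ be a levelwise trivial fibration. Consider a lifting problem
as on the left below, and let $x$ be the composite $\Dn n\to F(Z)\to X$. The
problem is equivalent to the one on the right:
\[
  \xymatrix{
    \bDn n\ar[r]\ar[d] & F(Y)\ar[d] & &
    \nu\partial P_{x,\bullet}\ar[r]\ar[d] & Y\ar[d]^f\\
    \Dn n\ar[r]\ar@{.>}[ur] & F(Z) & &
    \nu P_{x,\bullet}\ar[r]\ar@{.>}[ur] & Z
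  }
\]
Add the missing basis elements $[k|a]$ to $\partial P_x$ one at a time, by
increasing degree. By Lemma~\ref{lem:glue}, each step freely attaches the
same cell at all the stages $s\ge\ell(k)$ of the tower, and does not change
the other stages. Extending the lift over this step amounts to solving one
lifting problem of a generating cofibration against $f_{\ell(k)}$, which is
possible. So $F(f)$ is a trivial fibration.

All towers are fibrant for the projective model category structure. The
second assertion thus follows from the first by Ken Brown's lemma
\cite[Lemma 1.1.12]{Hovey}.
\end{proof}

\begin{theorem}\label{thm:tens}
Let $K'$ be a subcomplex of a strong Steiner complex $K$ and let
$i:\nu K'\to\nu K$ be the inclusion. If $f:Y\to Z$ is a weak equivalence
\textup(resp.\ a trivial fibration\textup), then so are $i\otimes'f$ and
$f\otimes'i^\op$.
\end{theorem}

\begin{proof}
For the filtration $K\supset K'$, the \oo-functor $i\otimes'f$ is the image
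under $F$ of the morphism of towers $(f,1_Z)$ from $(Y\to Z)$ to $(Z=Z)$. The
previous proposition applies. The second \oo-functor is
$(i\otimes'f^\op)^\op$, and the duality preserves weak equivalences and
trivial fibrations \cite[paragraph 1.20]{AL}.
\end{proof}

Taking $K'=0$, we get that $\nu K$ is flat for $\otimes$. Since $P_x$ only
depends on the support of $x$, flatness extends to some \oo-categories with
loops.

\begin{proposition}\label{prop:glob}
Let $G^*$ be the free \oo-category on a globular set $G$. The functors
$G^*\otimes{-}$ and ${-}\otimes G^*$ preserve trivial fibrations and weak
equivalences.
\end{proposition}

\begin{proof}
By duality and Ken Brown's lemma, it suffices to show that $G^*\otimes f$ is
a trivial fibration when $f$ is. Consider the category of maps $H\to G$ of
globular sets such that $H^*$ is a globular sum. Its morphisms are injective,
and $G^*$ is the colimit of the $H^*$. Moreover, for every
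$x:\theta\to G^*$, the category of factorizations $\theta\to H^*\to G^*$ of
$x$ has an initial object, the generic factorization (see
\cite{Berger,Weber}).

Fix an \oo-category $Y$ and let $T$ be the colimit, in presheaves on
$\Theta$, of the nerves of the $H^*\otimes Y$. By Theorem~\ref{thm:cells}, a
morphism between two factorizations of $x$ induces a bijection between the
sets of lifts $\theta\to H^*\otimes Y$. So, for \emph{any} factorization
$x':\theta\to H^*$ of $x$, the elements of $T(\theta)$ above $x$ are in
bijection with the lifts of $x'$ to $H^*\otimes Y$. Applying this to $x'$ and
to its restrictions to the disks of $\theta$, we see that $T$ satisfies the
Segal condition. It is hence the nerve of the colimit $G^*\otimes Y$, and we
obtain
\[ H^*\otimes Y\simeq H^*\times_{G^*}(G^*\otimes Y). \]
Every lifting problem of $i_n$ against $G^*\otimes f$ therefore factors
through some $H^*\otimes f$, where it has a solution by
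Theorem~\ref{thm:tens}.
\end{proof}

\section{The case of the join}

It is well known that joins can be obtained from tensor products by
collapsing. We prove the form of this fact that fits
paragraph~\ref{p:F}.

\begin{proposition}\label{prop:join}
There is an isomorphism
\[ X\join Y\simeq\big((X\join\Dn0)\otimes Y\big)\amalg_{X\otimes Y}X, \]
natural in the \oo-categories $X$ and $Y$, where $X\otimes Y\to X$ is the
projection.
\end{proposition}

\begin{proof}
Both sides preserve connected colimits in each variable. We may thus assume
that $X=\nu K$ and $Y=\nu L$ for strong Steiner complexes $K$ and $L$. Let
$o$ be the generator of $\Z$. The formulas
\[
  g((k\join\varnothing)\otimes l)=e(l)\,k\join\varnothing,\qquad
  g((k\join o)\otimes l)=k\join l,
\]
where $k=\varnothing$ is allowed in the second one, define a natural morphism
$g:(K\join\Z)\otimes L\to K\join L$. It restricts to the projection
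$K\otimes L\to K$ and is a bijection on the remaining basis elements.

By Lemma~\ref{lem:glue}, it suffices to show that $g$ sends the atom of
$c\otimes l$, where $c=k\join o$, to an atom. We have to check that the two
entries of the image have disjoint supports in each degree $i<|c|+|l|$. Their
components outside $K$ do, because $g$ is injective on the corresponding
basis elements. By \eqref{eq:atom}, their components in $K$ are the
components in $K$ of $c_i^-$ and $c_i^+$. These have disjoint supports if
$i<|c|$ and vanish otherwise.
\end{proof}

\begin{theorem}\label{thm:join}
Let $K'$ be a subcomplex of a strong Steiner complex $K$ and let
$i:\nu K'\to\nu K$ be the inclusion. If $f:Y\to Z$ is a weak equivalence
\textup(resp.\ a trivial fibration\textup), then so are $i\join'f$ and
$f\join'i^\op$. Moreover, $\nu K\join{-}$ preserves connected limits.
\end{theorem}

\begin{proof}
Set $X=\nu K$ and $X'=\nu K'$, and let $F$ be associated to the filtration
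\[ K\join\Z\ \supset\ K+(K'\join\Z)\ \supset\ K. \]
By Lemma~\ref{lem:glue}, the middle term gives the \oo-category
$U=X\amalg_{X'}(X'\join\Dn0)$. For $V$ an \oo-category under $X$, write
$Q(V,Y)=(V\otimes Y)\amalg_{X\otimes Y}X$. The previous proposition gives
$Q(X\join\Dn0,Y)\simeq X\join Y$ and
$Q(U,Y)\simeq X\amalg_{X'}(X'\join Y)$. Hence
\begin{align*}
  F(Y\to Z\to\Dn0)&\simeq Q(X\join\Dn0,Y)\amalg_{Q(U,Y)}Q(U,Z)\\
  &\simeq (X\join Y)\amalg_{X'\join Y}(X'\join Z).
\end{align*}
So $i\join'f$ is the image under $F$ of the morphism $(f,1,1)$ from
$(Y\to Z\to\Dn0)$ to $(Z=Z\to\Dn0)$, and Proposition~\ref{prop:F_we} applies.
The case of $f\join'i^\op$ follows by duality. The last assertion follows
from Corollary~\ref{coro:limits}, as $X\join Y\simeq F(Y=Y\to\Dn0)$.
\end{proof}

This completes the proof of Theorem A.

\begin{remark}
Let us spell out how the theorem of Ara and Lucas follows. For both products,
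the unit is cofibrant and the pushout-product axiom can be checked on
generators \cite[Remark A.2 and Lemma A.3]{AL}. By Lemma~\ref{lem:glue}, the
pushout-product of $i_m$ and $i_n$ is the image under $\nu$ of an inclusion
of strong Steiner complexes, and hence is a cofibration. The
pushout-products of $i_n\simeq i_n^\op$ with a trivial cofibration, in either
order, are weak equivalences by Theorem A.
\end{remark}

\section{Cofibrant $\omega$-categories need not be flat}

This section is devoted to Theorem B. In each example, a cell can be
contracted either before or after some generator of the first factor is
applied. The two contractions become equal once the resolution is collapsed,
and we tell them apart by a sign.

We will use that the tensor product of two free \oo-categories is freely
generated by the tensor products of their generators (see
\cite[Theorem 1.35]{Hadzi} or \cite[Section 3]{AL}). We denote $\comp_0$ by
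juxtaposition.

\begin{paragr}\label{p:Y}
Let $N\ge2$. Let $E_0$ be the free \oo-category on one object and one
$(N-1)$-cell. By freely attaching cells of dimension at least $N$, we obtain
$E_0\to E$ such that $E\to\Dn0$ is a trivial fibration. Let $Y'_N$ be the
\oo-category with objects $0,1,2$ and
\[
  Y'_N(i,i)=Y'_N(0,1)=\Dn0,\qquad Y'_N(1,2)=E_0,\qquad Y'_N(0,2)=E,
\]
the other homs being empty and composition being given by $E_0\to E$. Define
$Y_N$ in the same way with $\Dn0$ in place of $E$. We get a trivial fibration
\[ q:Y'_N\to Y_N. \]

The \oo-category $Y'_N$ is free. Its generators are the three objects, two
arrows $w:0\to1$ and $v:1\to2$, an $N$-cell $\tau$ whose source and target
are the (iterated) identity of $v$, or $v$ itself if $N=2$, and cells of
dimension $>N$ from $0$ to $2$. Its $N$-cells from $0$ to $2$ are the
$\tau^iw$ for $i\ge0$. We fix an $(N+1)$-cell
\[ r:\tau w\to\tau^0w, \]
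and we note that $q(r)$ is an iterated identity of $vw$.
\end{paragr}

\begin{paragr}
Let $\cM$ be the following strict monoidal category. Its objects are $1$ and
$-1$. We set $\cM(\e,\e)=\Z\cup\{\infty\}$ and $\cM(\e,-\e)=\{\infty\}$.
Composition is addition, and the product of $m:\e\to\e'$ and
$n:\delta\to\delta'$ is
\[ m\cdot n=m+\e n:\e\delta\to\e'\delta', \]
the element $\infty$ being absorbing for both operations. Let $\cM_A$ be the
subcategory with both objects and the morphisms $0$ and $\infty$. Let $\cM_B$
be the subcategory with the object $1$ and the integers as morphisms. Both
are monoidal subcategories on which the product is strictly commutative.
\end{paragr}

\begin{paragr}\label{p:Z}
Let $V$ be an $(N-1)$-category. Call a set of $(N-1)$-cells of $V$ an
\emph{ideal} if it contains a composite as soon as it contains one of its
factors. Cells of lower dimension are identified with their identities.
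Suppose given three ideals $\cA$, $\cB$ and $\cO$ such that
\begin{equation}\label{eq:ideal}
  \text{any composite of a cell of $\cA$ and a cell of $\cB$, in either
  order, is in $\cO$.}
\end{equation}
For an $(N-1)$-cell $c$ outside $\cO$, let $\cM_c$ be $\cM$, $\cM_A$ or
$\cM_B$ according as $c$ lies in both $\cA$ and $\cB$, in $\cA$ only, or in
$\cB$ only. In all other cases, let $\cM_c$ be the trivial monoidal
subcategory of $\cM$.

We define an $(N+1)$-category $Z$. It agrees with $V$ up to dimension $N-1$.
The category of cells from $c$ to $c$ is $\cM_c$, and there is no cell
between distinct $(N-1)$-cells. For $j\le N-1$, the $j$-composite of two
higher cells is their product in $\cM$ if the underlying $(N-1)$-cell of the
result is not in $\cO$, and is the only possible cell otherwise.
Associativity and unit laws are clear, and exchange with $\comp_N$ is the
functoriality of the product. The other exchange laws hold as soon as $\cM_c$
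and $\cM_{c'}$ commute in $\cM$ whenever $c\comp_jc'\notin\cO$, for $j<N-1$.
In this situation, by \eqref{eq:ideal}, either one of them is trivial, or
both are $\cM_A$, or both are $\cM_B$. So they do commute.

Suppose moreover given an \oo-functor $\Delta_2\to V$ sending the arrow
$0\to2$ into $\cB\setminus\cO$. The composite $Y'_N\to\Delta_2\to V$ then
lifts to an \oo-functor
\[ \Phi_0:Y'_N\to Z. \]
It sends all $N$-cells to the object $1$, every $(N+1)$-cell
$\tau^iw\to\tau^jw$ to the integer $i-j$, and all other cells of dimension
$>N$ to identities. In particular, $\Phi_0(r)$ is the endomorphism $1$ of the
object $1$.
\end{paragr}

\begin{paragr}\label{p:X}
Let $X_2$ be the free \oo-category on one object and one $2$-cell $\alpha$.
Let $X_3$ be freely generated by three objects $a,b,c$ and by
\[
  f,f':a\to b,\quad g,g':b\to c,\quad
  \alpha,\alpha':f\Rightarrow f',\quad\beta,\beta':g\Rightarrow g',\quad
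  \Omega:\beta\alpha\Rrightarrow\beta'\alpha'.
\]
The complex spanned by the generators of $X_3$ is unital. Its relation
$\to_0$ follows the order $a<b<c$, and its relations $\to_i$ are empty for
$i\ge1$. So it is a Steiner complex, and its image under $\nu$ is $X_3$ by
Theorem~\ref{thm:Steiner}. It is not strong, because of the cycle
$b,g,\beta,\Omega,\alpha',f',b$.
\end{paragr}

\begin{proposition}\label{prop:obstruction}
Let $N=2$ or $3$. There exist two parallel $(N+1)$-cells $u_1$ and $u_2$ of
$X_N\otimes Y'_N$ with the same image under $X_N\otimes q$, and an
\oo-functor $\Phi$ from $X_N\otimes Y'_N$ to an $(N+1)$-category, such that
$\Phi(u_1)\ne\Phi(u_2)$.
\end{proposition}

\begin{proof}
\emph{The case $N=2$.} Take $V=\Delta_2$, whose generators we call $w$ and
$v$, and
\[ \cA=\{1_1,w,v,vw\},\qquad\cB=\{vw\},\qquad\cO=\varnothing. \]
Condition \eqref{eq:ideal} holds since $vw$ composes only with $1_0$ and
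$1_2$. The \oo-category $X_2\otimes Y'_2$ is obtained from $Y'_2$ by
attaching the cells $\alpha\otimes y$, for $y$ a generator, and we extend
$\Phi_0$ over them. We send $\alpha\otimes1$ to the object $-1$, and
$\alpha\otimes0$ and $\alpha\otimes2$ to the object $1$. We send the
$3$-cells $\alpha\otimes w$ and $\alpha\otimes v$ to the morphism $\infty$
with the required source and target.

The only new generator of dimension $4$ is $\alpha\otimes\tau$. By
\eqref{eq:atom} in $\Dn2\otimes\Dn2$, its $2$-source contains
$\alpha\otimes1$ exactly once and its $2$-target does not contain it. Its
source and target are therefore both sent to the unique morphism $-1\to1$,
and we can send it to an identity. There is no condition in higher dimension,
as parallel cells of dimension at least $4$ in $Z$ are equal. This defines
$\Phi$.

Let $z=v(\alpha\otimes1)w$, a $2$-cell from $vw$ to $vw$, and set
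\[ u_1=z\comp_1r,\qquad u_2=r\comp_1z. \]
By the exchange law, both are $3$-cells from $\tau(\alpha\otimes1)w$ to $z$.
Both become the identity of $z$ in $X_2\otimes Y_2$. Since $\Phi(z)$ is the
object $-1$, we have $\Phi(u_1)=0+(-1)1=-1$ and $\Phi(u_2)=1+0=1$.

\smallskip
\emph{The case $N=3$.} For a cell $x$ of $X_3$ and $i=0,1,2$, we write $x_i$
for $x\otimes i$. For a cell $y$ of $Y'_3$, we write $y_a$, $y_b$, $y_c$ for
$a\otimes y$, $b\otimes y$, $c\otimes y$. Let $X_3\to\Delta_2$ identify $f'$
with $f$ and $g'$ with $g$. We get an \oo-functor
\[ \pi:X_3\otimes Y'_3\to V=\Delta_2\otimes\Delta_2. \]
The $2$-category $V$ is generated by a grid of four squares. Two of them,
\[
  f\otimes w:f_1w_a\Rightarrow w_bf_0\qquad\text{and}\qquad
  g\otimes v:g_2v_b\Rightarrow v_cg_1,
\]
meet only in the central vertex $b\otimes1$. Let $\cO$ consist of the
$2$-cells whose support is not contained in the union of the supports of
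these two squares. Let $\cA$ consist of the $2$-cells whose support contains
$f_1$ and $g_1$, and $\cB$ of those whose support contains $w_b$ and $v_b$.
These sets are ideals by paragraph~\ref{p:support}.

To check \eqref{eq:ideal}, we show that $\gamma\in\cA\setminus\cO$ and
$\delta\in\cB\setminus\cO$ are never composable. Both start strictly before
the central vertex and end strictly after it, so they are not $0$-composable.
By Lemma~\ref{lem:support}, the source of $\gamma$ contains $f_1$ and its
target contains $g_1$, while the source of $\delta$ contains $v_b$ and its
target contains $w_b$. No path contains both $f_1$ and $w_b$, or both $g_1$
and $v_b$. So they are not $1$-composable either.

We define $\Phi$ above $\pi$. On $\{b\}\otimes Y'_3$, it is $\Phi_0$. On the
other generators of dimension at most $2$, it is $\pi$. We send $\Omega_1$,
which lies above $g_1f_1\in\cA\setminus\cO$, to the object $-1$. Any
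generator $x\otimes y$ lies above the composite of a possibly degenerate
rectangle of the grid. The only such composites in $(\cA\cup\cB)\setminus\cO$
are $g_1f_1$ and $v_bw_b$, and the generators above them have already been
treated. The remaining generators lie above cells $\gamma$ with $\cM_\gamma$
trivial, so $\Phi$ extends uniquely over them.

Now consider the $2$-cells
\[
  \varphi=(f'\otimes w)\comp_1(\alpha_1w_a),\qquad
  \psi=(v_c\beta_1)\comp_1(g\otimes v),
\]
and the $2$-cells $\varphi'$ and $\psi'$ defined likewise from $\alpha'$ and
$\beta'$. By the exchange law,
\[
  z=\big(v_cg'_1(f'\otimes w)\big)\comp_1(v_c\Omega_1w_a)
    \comp_1\big((g\otimes v)f_1w_a\big)
\]
is a $3$-cell from $\psi\varphi$ to $\psi'\varphi'$. For a cell $y$ of $Y'_3$
from $0$ to $2$, set
\[
  \bar y=(\psi w_bf'_0)\comp_1(g_2y_bf'_0)\comp_1(g_2v_b\varphi),
\]
and define $\bar y'$ likewise from $\psi'$ and $\varphi'$. Put
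$t=g_2\tau_bf_1w_a$. The exchange law shows that $\bar r$ goes from
$(\psi\varphi)\comp_1t$ to the identity of $\psi\varphi$, and that $\bar r'$
goes from $(\psi'\varphi')\comp_1t$ to the identity of $\psi'\varphi'$. Hence
\[ u_1=z\comp_2\bar r,\qquad u_2=\bar r'\comp_2z \]
are both $4$-cells from $z\comp_1t$ to $z$. Both become the identity of $z$
in $X_3\otimes Y_3$. They lie above $(g\otimes v)(f\otimes w)$, which is not
in $\cO$. There, $\Phi(z)$ is the object $-1$, and $\Phi(\bar r)$ and
$\Phi(\bar r')$ are the endomorphism $1$ of the object $1$. As before,
$\Phi(u_1)=-1$ and $\Phi(u_2)=1$.
\end{proof}

\begin{theorem}\label{thm:cex_tens}
For $N=2,3$, the \oo-functor $X_N\otimes q$ is not a weak equivalence,
although $X_N$ is cofibrant and $q$ is a trivial fibration.
\end{theorem}

\begin{proof}
Otherwise there would be a cell $u_1\to u_2$, by paragraph~\ref{p:folk}. Its
image under $\Phi$ would be an identity, contradicting
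$\Phi(u_1)\ne\Phi(u_2)$.
\end{proof}

To transport these examples to the join, we compare the join with a
suspension.

\begin{paragr}\label{p:susp}
Let $\Sigma U$ be the \oo-category with two objects $0$ and $1$, whose only
non-trivial hom is $U$, from $0$ to $1$. We write $\sigma u$ for the cell of
$\Sigma U$ given by a cell $u$ of $U$. If $M$ is a strong Steiner complex,
then $\Sigma\nu M=\nu\Sigma M$, where $\Sigma M$ is the strong Steiner
complex with basis $0$, $1$ and the $\sigma m$, and with
$d\sigma m=\sigma dm+e(m)(1-0)$.

For strong Steiner complexes $K$ and $L$, we have natural morphisms
\[
  K\otimes I\otimes L\xrightarrow{\ \rho\ }K\join L
  \xrightarrow{\ \kappa\ }\Sigma(K\otimes L^\circ),
\]
where $I$ is the complex of $\Dn1$, with basis $0$, $1$, $(01)$. They are
given by
\begin{gather*}
  \rho(k\otimes0\otimes l)=e(l)\,k\join\varnothing,\quad
  \rho(k\otimes1\otimes l)=e(k)\,\varnothing\join l,\quad
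  \rho(k\otimes(01)\otimes l)=k\join l,\\
  \kappa(k\join\varnothing)=e(k)\,0,\quad
  \kappa(\varnothing\join l)=e(l)\,1,\quad
  \kappa(k\join l)=\sigma(k\otimes l).
\end{gather*}
In positive degrees, $\kappa\rho$ kills some basis elements and is injective
on the others. It therefore sends the atom of $k\otimes(01)\otimes l$ to that
of $\sigma(k\otimes l)$, and Lemma~\ref{lem:glue} applies. Passing to
connected colimits, we get, for all \oo-categories $X$ and $W$, natural
\oo-functors
\[
  X\otimes\Dn1\otimes W\xrightarrow{\ \rho\ }X\join W
  \xrightarrow{\ \kappa\ }\Sigma(X\otimes W^\circ)
\]
such that $\kappa\rho$ exhibits its target as obtained by collapsing each of
the two ends $X\otimes\{i\}\otimes W$ to an object. For $W=\Dn0$, this is the
usual formula for the suspension (compare \cite[Corollary B.6.6]{AM}).
\end{paragr}

\begin{paragr}
Let $CX$ be the cone obtained from $X\otimes\Dn1$ by collapsing
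$X\otimes\{0\}$ to an object $\bot$, and let $j:X\to CX$ be induced by the
other end. If $X$ is free, then $CX$ is obtained from $X$ by freely attaching
$\bot$ and cells with $0$-source $\bot$.

If $X=\nu K$ with $K$ a finite Steiner complex, then $CX$ is of the same
form. Indeed, $K\otimes I\simeq(I^\op\otimes K^\op)^\op$ is a Steiner complex
by Proposition~\ref{prop:tens}. Collapsing $K\otimes0$ to a vertex sends the
tables of the remaining basis elements to those of their images. It creates
no new relation $\to_i$, because $\bot$ is the $0$-target of no element of
positive degree. The quotient is thus a Steiner complex, whose image under
$\nu$ is $CX$ by Lemma~\ref{lem:glue}.
\end{paragr}

\begin{theorem}\label{thm:cex_join}
For $N=2,3$, the \oo-functor $CX_N\join q^\circ$ is not a weak equivalence,
although $CX_N$ is cofibrant and $q^\circ$ is a trivial fibration.
\end{theorem}

\begin{proof}
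We drop the index $N$ and write $q^\circ:W'\to W$. We have $W(y,0)=\Dn0$ for
every object $y$. By the description of cylinders in
\cite[paragraph 1.13]{AL}, there is exactly one cylinder from any cell of $W$
to the iterated identity of $0$. These cylinders define an oplax
transformation $h:\Dn1\otimes W\to W$ from the identity to the constant
\oo-functor with value $0$. As $W'$ is free, the inclusion
$\bDn1\otimes W'\to\Dn1\otimes W'$ is a cofibration. We can thus lift $h$ to
an oplax transformation $h':\Dn1\otimes W'\to W'$ from the identity to the
constant $0$, such that $q^\circ h'=h(\Dn1\otimes q^\circ)$.

Consider the three \oo-functors from $X\otimes\Dn1\otimes W'$ to $CX\join W'$
induced by
\begin{gather*}
  X\otimes\Dn1\otimes W'\to X\otimes\Dn1\to CX,\qquad
  X\otimes\Dn1\otimes W'\xrightarrow{\rho}X\join W',\\
  X\otimes\Dn1\otimes W'\to\Dn1\otimes W'\xrightarrow{h'}W'.
\end{gather*}
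Each of them ends where the next one starts, so they glue to an \oo-functor
on $X\otimes\Delta_3\otimes W'$. Its restriction along the arrow $0\to3$ is
constant on both ends. By paragraph~\ref{p:susp}, it induces
\[ \iota':\Sigma(X\otimes Y')\to CX\join W'. \]
Since $\kappa$ makes the first and the third pieces constant, we have
$\kappa\iota'=\Sigma(j\otimes Y')$. The same construction with $h$ gives
$\iota:\Sigma(X\otimes Y)\to CX\join W$, and
$(CX\join q^\circ)\iota'=\iota\,\Sigma(X\otimes q)$.

Let $u_1$, $u_2$ and $\Phi:X\otimes Y'\to Z$ be as in
Proposition~\ref{prop:obstruction}. The cells $\iota'(\sigma u_1)$ and
$\iota'(\sigma u_2)$ are parallel and have the same image under
$CX\join q^\circ$. If this \oo-functor were a weak equivalence, there would
be a cell between them. Applying $\kappa$, we would get a cell between the
images of $u_1$ and $u_2$ in $CX\otimes Y'$.

Let $Z^+$ be the $(N+1)$-category obtained from $Z$ by adding an object
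$\bot$ with $Z^+(\bot,z)=\Dn0$ for all objects $z$. The generators of
$CX\otimes Y'$ that are not in $X\otimes Y'$ are the objects $\bot\otimes i$
and cells having one of these objects as $0$-source. So $\Phi$ extends to
$CX\otimes Y'\to Z^+$ by sending these objects to $\bot$. The cell found
above would then force $\Phi(u_1)=\Phi(u_2)$, a contradiction.
\end{proof}

As $X_3$ and $CX_3$ come from finite Steiner complexes,
Theorems~\ref{thm:cex_tens} and~\ref{thm:cex_join} together give Theorem B.

\end{document}
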